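# The homeomorphism types of Kan complexes and Kan fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The realization of a connected Kan complex other than a point is shown to be an infinite-dimensional manifold, determined up to homeomorphism by its homotopy type and its number of cells. The realization of a Kan fibration with connected base and fibres is shown to be a fibre bundle precisely when a cardinality condition holds. For countable simplicial sets and a non-contractible fibre, this condition is automatic. The argument uses the Kan condition to construct simplicial homotopies whose parameters can be recovered from their values.

## Introduction

Let $X$ be a Kan complex; its realization $|X|$ is usually considered only up to homotopy. Berger and Huebschmann [1] found a case where more can be said. For a simplicial group $K$, the realization of $\overline WK$ is naturally homeomorphic to the classifying space $B|K|$, and hence to the realization of the diagonal of the nerve of $K$. As simplicial sets, $\overline WK$ and this diagonal are in general only homotopy equivalent [14], [15]. In this paper we show that the existence of such homeomorphisms is forced by the Kan condition, and we determine the homeomorphism type of every Kan complex.

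We work throughout with compactly generated spaces; this applies in particular to products and to local trivializations. For an infinite cardinal $\kappa$, let $\mathbb R^{(\kappa)}$ be the real vector space of dimension $\kappa$, topologized as the colimit of its finite-dimensional subspaces. Thus $\mathbb R^{(\aleph_0)}$ is the usual $\mathbb R^\infty$. The *size* of a simplicial set is the number of its non-degenerate simplices.

**Theorem A.** *Let $X$ be a connected Kan complex other than a point, and let $\kappa$ be its size.*

1. *The cardinal $\kappa$ is infinite, and every point of $|X|$ has an open neighborhood homeomorphic to $\mathbb R^{(\kappa)}$.*
2. *If $Y\to X$ is a weak equivalence and $Y$ has size at most $\kappa$, then $|X|$ is homeomorphic to $|Y|\times\mathbb R^{(\kappa)}$.*
3. *The realization of a Kan complex $X'$ is homeomorphic to $|X|$ if and only if $X'$ has the homotopy type and the size of $X$. In that case the inclusion of the space of homeomorphisms $|X'|\to|X|$ into the space of homotopy equivalences is a weak equivalence.*

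In particular, every homotopy equivalence in (3) is homotopic to a homeomorphism.

There is a corresponding result for fibrations. Call a Kan fibration $E\to B$ *$\kappa$-uniform* if the fibre over every vertex is connected and of size $\kappa$, and at most $\kappa$ simplices of $E$ lie over any simplex of $B$.

**Theorem B.** *Let $p\colon E\to B$ be a Kan fibration with connected base and connected fibres which is not an isomorphism. The following are equivalent.*

1. *The map $|p|$ is a locally trivial fibre bundle.*
2. *All fibres of $|p|$ are homeomorphic.*
3. *The fibration $p$ is $\kappa$-uniform for some infinite cardinal $\kappa$.*

*When they hold, $|E|$ is homeomorphic over $|B|$ to $|M|\times\mathbb R^{(\kappa)}$, where $M\to B$ is the minimal fibration of $p$.*

**Corollary.** *The realization of a Kan fibration between countable connected simplicial sets, with connected non-contractible fibre, is a fibre bundle.*

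Local triviality is classical for the realizations of simplicial bundles and of minimal fibrations, by the work of Weingram [16] and Gabriel and Zisman [5]. For an arbitrary Kan fibration, Quillen [10] proved that the realization is a Serre fibration; it is even a Hurewicz fibration [4]. Chapman and Ferry [2] showed that suitable Hurewicz fibrations with compact ANR fibres become bundles after multiplication by the Hilbert cube. In Theorem B no stabilization is needed.

Theorem A identifies the standard fibrant replacements. For a countable connected simplicial set $Y$ other than a point, it gives
$$
|\mathrm{Ex}^\infty Y|\cong|Y|\times\mathbb R^\infty,
\qquad
\big|\mathrm{Sing}|Y|\big|\cong|Y|\times\mathbb R^{(\mathfrak c)},
$$
where $\mathfrak c=2^{\aleph_0}$. If $Y$ is reduced, with Kan group $K_Y$, we may apply it to the weak equivalence $Y\to\overline WK_Y$ of [9]. The homotopy equivalence between $|Y|$ and $B|K_Y|$ obtained in [1] is then sharpened to
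$$
B|K_Y|\cong|Y|\times\mathbb R^\infty .
$$
In Section 5 we also compare the geometric bar and $W$-constructions for groups, such as Lie groups, which are not given as realizations of simplicial groups.

Manifolds modelled on $\mathbb R^\infty$ were classified by Heisey [7] and characterized by Sakai [11], who also studied their triangulations [12]. Zarichnyi [17] showed that certain free topological groups are such manifolds. To our knowledge, the connection with the Kan condition has not been made before.

The proofs build homeomorphisms by extending embeddings back and forth, as in [11]. The new ingredient is a general position argument. We view the points of a realization as step functions, cf. [3], and use the Kan condition to write a parameter into many disjoint subintervals of $[0,1)$. A point of the $d$-skeleton can disturb at most $d$ of these copies, so the parameter can be read off again. Theorems A and B use no results from the theory of infinite-dimensional manifolds.

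## 1. The breaks of a point in a realization

We use the following standard facts [4], [5], [6]. Realization preserves finite limits and carries Kan fibrations to Serre fibrations. An injective weak equivalence is *anodyne*, that is, it lifts against Kan fibrations. A realization is a triangulable CW-complex; its compact subsets lie in finite subcomplexes, and its closed subsets are zero sets of continuous functions. We write $X^{(d)}$ for the $d$-skeleton, and we usually denote a simplicial map and its realization by the same letter.

A point $s=(s_0,\dots,s_n)$ of $|\Delta^n|$ determines a monotone step function $\hat s\colon[0,1)\to[n]$, which takes the value $i$ on a half-open interval of length $s_i$. A monotone map $\theta\colon[n]\to[n']$ acts by $\hat s\mapsto\theta\circ\hat s$.

Every $z\in|X|$ has a unique representative $(x,s)$ with $x$ non-degenerate and $s$ interior. The *breaks* of $z$ are the jump points of $\hat s$; they form a finite set $\mathrm{br}(z)\subset(0,1)$. Thus $z$ lies in $|X^{(d)}|$ if and only if it has at most $d$ breaks.

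An arbitrary representative is reduced to this one by discarding zero coordinates and merging adjacent intervals. Its jump points therefore include $\mathrm{br}(z)$. For a simplicial map $f$, and for a point $(z,z')$ of $|X|\times|X'|=|X\times X'|$, it follows that
$$
\mathrm{br}(fz)\subset\mathrm{br}(z),\qquad
\mathrm{br}(z,z')=\mathrm{br}(z)\cup\mathrm{br}(z').
\tag{1.1}
$$
In the second formula, one inclusion comes from the projections and the other from the common refinement of the two partitions.

Let $J=[a,b)\subset[0,1)$ be non-empty, and let $\alpha_J\colon[0,1)\to J$ be the increasing affine bijection. The operation $\hat s\mapsto\hat s\circ\alpha_J$ commutes with every $\theta$. It therefore induces a map of sets
$$
|X|\longrightarrow|X|,\qquad z\longmapsto z|J,
\tag{1.2}
$$
which is natural in $X$. In particular it respects products and subcomplexes. If $z$ has no break in the interior of $J$, then $z|J$ is a vertex.

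**Lemma 1.3.** *Let $X$ be a connected Kan complex.*

(a) *If a subcomplex of a simplicial set $Q$ is a disjoint union of standard simplices, every map from this subcomplex to $X$ extends over $Q$.*

(b) *If $X$ is not a point, its size is infinite and equals the number of its non-degenerate simplices of positive dimension.*

*Proof.* The map in (a) is homotopic to a constant map, so homotopy extension applies.

For (b), choose a non-degenerate simplex $x$ of dimension $k\ge1$. By (a), for every $r\geq 1$ there is a simplex $\Delta^{r(k+1)-1}\to X$ which restricts to $x$ on each of $r$ consecutive blocks of $k+1$ vertices. By (1.2), the image of its barycentre has a break inside each of the $r$ corresponding intervals. Hence $X$ is infinite-dimensional. Finally, every vertex lies on a non-degenerate edge. ∎

We now fix an infinite cardinal $\kappa$. Call a set *small* if its cardinality is less than $\kappa$, or if its cardinality is $\kappa$ and $\kappa$ has uncountable cofinality. Finite unions and finite products of small sets are small, and so is the union of a small family of finite sets. Moreover:

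(1.4) A set of cardinality at most $\kappa$ is the union of an increasing sequence of small subsets.

(1.5) If a set of cardinality $\kappa$ is the union of an increasing sequence of subsets, every small set injects into one of them.

A simplicial set is *tame* if it is finite-dimensional and its non-degenerate simplices form a small set. A subset of a realization is tame if it lies in a tame subcomplex. Finite unions, finite products and simplicial images of tame complexes are tame. For $\kappa=\aleph_0$, small sets and tame complexes are just the finite ones.

## 2. Homotopies with a legible parameter

Let $\Lambda$ be a non-empty small set, and let
$$
H=\Lambda\times[0,1]\big/\Lambda\times\{0\}
$$
be the cone on $\Lambda$, with its CW-topology. We write $0$ for the cone point and for the corresponding point of $H^m$. Scalars in $[0,1]$ act on $H$ and on $H^m$ by multiplication. A label $\ell\in\Lambda$ *occurs* in $c\in H^m$ if some coordinate of $c$ is $(\ell,t)$ with $t>0$.

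The spaces $H^m$ provide coordinates on tame complexes, as in Kowalsky's hedgehog embedding of metric spaces.

**Lemma 2.1.** *Let $L$ be a non-empty tame simplicial set, $\Lambda$ the set of its non-degenerate simplices, and $A\subset|L|$ a closed subset. For some $m$ there is a map $c\colon|L|\to H^m$ with $c^{-1}(0)=A$ which is injective outside $A$, and such that the label $x$ occurs in $c(z)$ whenever $z\notin A$ lies in the open cell of $x$.*

*Proof.* For $n\le\dim L$ define $c_n\colon|L^{(n)}|\to H^{n+1}$ to be zero on $|L^{(n-1)}|$ and, on the cell of a non-degenerate $n$-simplex $x$, by
$$
c_n(x,s)=\big((x,\beta s_0),\dots,(x,\beta s_n)\big),\qquad\beta=s_0s_1\cdots s_n .
$$
On the open cell this value determines $x$ and $s$. Since $H^{n+1}$ is contractible, $c_n$ extends over $|L|$. Together the maps $c_n$ separate points. Choose $u\colon|L|\to[0,1]$ with zero set $A$, and a label $\ell_0$. Then $c=(uc_0,\dots,uc_{\dim L},(\ell_0,u))$ has the required properties. ∎

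Let $P$ be a space and $X$ a simplicial set. A map $w\colon P\times H^m\to|X|$ will be called *legible* if it satisfies the following two conditions.

(L1) The equality $w(z,c)=w(z',c')$ implies $c=c'$.

(L2) For every compact $C\subset|X|$ there is a finite set of labels which contains all labels occurring in $c$ whenever $w(z,c)\in C$.

The next statement is the main step of the paper.

**Proposition 2.2.** *Let $E\to B$ be $\kappa$-uniform, with $B$ finite, and let $\Lambda$, $m$ and $d$ be given. There are a tame simplicial set $Q$, an anodyne inclusion $O\subset Q$, a map $q\colon H^m\to|Q|$ with $q(0)\in|O|$, and a simplicial map*
$$
F\colon E\times Q\longrightarrow E
$$
*over $B$, equal to the projection on $E\times O$, such that $(z,c)\mapsto F(z,q(c))$ is legible on $|E^{(d)}|\times H^m$.*

*Proof.* By Lemma 1.3(b), (1.5) and the finiteness of $B$, there is an integer $k\ge1$ with the following property. For each vertex $b$ of $B$, the fibre $E_b$ contains distinct non-degenerate simplices $x_{b,\ell}$, $\ell\in\Lambda$, of dimensions between $1$ and $k$.

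Let $\sigma_{b,\ell}\colon\Delta^k\to E_b$ be obtained from $x_{b,\ell}$ by repeating its last vertex as often as necessary. It sends the barycentre of $\Delta^k$ to a point in the open cell of $x_{b,\ell}$ whose first break is $1/(k+1)$.

Put $\nu=m(2d+1)$. Let each of $P_1,\dots,P_\nu$ be a copy of the partially ordered set $\coprod_{\ell\in\Lambda}[k]$. Let $Q$ be the nerve of the ordinal sum
$$
P_1<\{o_1\}<P_2<\{o_2\}<\dots<P_\nu<\{o_\nu\},
$$
and let $O$ be the simplex spanned by the vertices $o_j$. Then $Q$ is tame. Both $O$ and $Q$ are contractible, so $O\subset Q$ is anodyne.

For a vertex $v$ of $E$ over $b$, Lemma 1.3(a) provides a map $F_v\colon Q\to E_b$ which is constant with value $v$ on $O$ and equals $\sigma_{b,\ell}$ on the $\ell$-th simplex of every $P_j$. The maps $F_v$ and the projection of $E\times O$ define $F$ on the source of the anodyne inclusion
$$
E\times O\ \cup\ E^{(0)}\times Q\ \subset\ E\times Q .
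$$
Since $E\to B$ is a Kan fibration, $F$ extends to a map $E\times Q\to E$ over $B$.

We now define $q(c)$ for $c=(c_1,\dots,c_m)$. For $1\le j\le\nu$, let $i\in\{1,\dots,m\}$ be congruent to $j$ modulo $m$, and write $c_i=(\ell,t)$. Give each vertex of the $\ell$-th simplex of $P_j$ the barycentric weight $t/(\nu(k+1))$, and give $o_j$ the weight $(1-t)/\nu$. This defines a continuous map $q$ with $q(0)\in|O|$.

Put $a_j=(j-1)/\nu$ and $I_j=[a_j,a_j+1/\nu)$. On $I_j$, the step function of $q(c)$ first runs through the $\ell$-th simplex of $P_j$, in equal steps of total length $t/\nu$, and then stays at $o_j$.

Let $w=F(z,q(c))$, and suppose that $z$ has no break in the interior of $I_j$. We claim that $w$ and $j$ determine $c_i=(\ell,t)$.

If $t=0$, then by (1.1) the point $w$ has no break in the interior of $I_j$. If $t>0$, put $J=[a_j,a_j+t/\nu)$. Then $z|J$ is a vertex $v$, over $b$ say, and $q(c)|J$ is the barycentre of the $\ell$-th simplex of $P_j$. By naturality,
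$$
w|J=F_v\big(q(c)|J\big)=\sigma_{b,\ell}(\text{barycentre}).
$$
Hence $w$ has a break at
$$
a_j+\frac{t}{\nu(k+1)} .
$$
By (1.1) this is its first break in the interior of $I_j$. Thus $w$ determines $t$, and with it $J$. The point $w|J$ lies in the open cell of $x_{b,\ell}$, and this determines $\ell$. The claim follows.

Suppose now that $F(z,q(c))=F(z',q(c'))$ with $z,z'\in|E^{(d)}|$. For each $i$ there are $2d+1$ indices $j$ congruent to $i$. For at least one of them, neither $z$ nor $z'$ has a break in the interior of $I_j$. The claim gives $c_i=c_i'$, which proves (L1).

Finally, suppose that $F(z,q(c))$ lies in a finite subcomplex $C$ and that $\ell$ occurs in $c$. Since (1.2) preserves $|C|$, the same argument shows that $x_{b,\ell}\in C$ for some $b$. This holds for only finitely many $\ell$, which proves (L2). ∎

We need an analogous statement for $\mathbb R^{(\kappa)}$. Let $\mathbb L$ be the simplicial line, with vertex set $\mathbb Z$ and edges $i\to i+1$. Let $V$ be the weak product of $\kappa$ copies of $(\mathbb L,0)$, that is, the union of the finite subproducts. Then $V$ has size $\kappa$, and $|V|=\mathbb R^{(\kappa)}$. By (1.1), a vector lies in $|V^{(d)}|$ if and only if its coordinates represent at most $d$ non-zero classes in $\mathbb R/\mathbb Z$.

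**Lemma 2.3.** *Given $\Lambda$, $m$ and $d$, there is a map $q'\colon H^m\to|V|$ with $q'(0)=0$ such that $(v,c)\mapsto v+q'(c)$ is legible on $|V^{(d)}|\times H^m$ and sends this space into a finite-dimensional skeleton.*

*Proof.* Choose $R>(d+1)^2$ and distinct basis vectors $e_{\ell,i,r}$, for $\ell\in\Lambda$, $1\le i\le m$ and $1\le r\le R$. For $c_i=(\ell_i,t_i)$ put
$$
q'(c)=\sum_{i=1}^m\sum_{r=1}^R\frac{r\,t_i}{2R}\,e_{\ell_i,i,r}.
$$
Adding $q'(c)$ changes at most $mR$ coordinates, so the values lie in $|V^{(d+mR)}|$.

If $c\ne c'$, the coordinates of $q'(c)-q'(c')$ include the numbers $r\delta/2R$, $1\le r\le R$, for some $\delta$ with $0<|\delta|\le1$. These are distinct modulo $\mathbb Z$. The coordinates of a difference of two points of $|V^{(d)}|$ represent at most $(d+1)^2$ classes. This proves (L1).

If $t_i>0$, the $R$ coordinates of $v+q'(c)$ indexed by $(\ell_i,i,r)$ cannot all vanish, because the coordinates of $v$ represent at most $d+1$ classes. A compact set involves only finitely many coordinates, and (L2) follows. ∎

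## 3. The construction of homeomorphisms

A homotopy over $|B|$ will be called *vertical*. Theorems A and B will be deduced from the following statement.

**Theorem 3.1.** *Let $E\to B$ be $\kappa$-uniform. Let $Y\to B$ be the composite of a Kan fibration $Y\to B\times T$ with the projection, for some simplicial set $T$, and suppose that at most $\kappa$ simplices of $Y$ lie over any simplex of $B$. Let $f\colon Y\to E$ be a weak equivalence over $B$, and let $B'\subset B$ be a subcomplex, possibly empty. Suppose that*
$$
g\colon|Y|\times\mathbb R^{(\kappa)}\longrightarrow|E|
$$
*is vertically homotopic to $f\circ\mathrm{pr}$ and is a homeomorphism over $|B'|$. Then $g$ is vertically homotopic to a homeomorphism, by a homotopy which is stationary over $|B'|$.*

The factorization of $Y\to B$ exists for every Kan fibration, with $T$ a point. When $B$ is a point it exists for every $Y$, with $T=Y$. The proof takes up the remainder of this section.

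Put $E'=Y\times V$. Let $\Pi=E^{\Delta^1}\times_{B^{\Delta^1}}B$ be the simplicial set of vertical paths in $E$. Evaluation at the two ends is a Kan fibration $\Pi\to E\times_BE$, and evaluation at either end is a trivial fibration. Using $f$ and the initial point of a path, form
$$
Z_0=Y\times_E\Pi,\qquad Z=Z_0\times V .
$$
Forgetting the path and taking its end point give maps
$$
E'\xleftarrow{\ \pi'\ }Z\xrightarrow{\ \pi\ }E .
$$
They have the following properties.

(Z1) The map $(\pi',\pi)\colon Z\to E'\times_BE$ is a Kan fibration.

(Z2) Each of $\pi$ and $\pi'$ is a weak equivalence, and is a Kan fibration followed by the projection of a product onto one factor.

Indeed, $(\pi',\pi)$ is a pullback of $\Pi\to E\times_BE$, and $\pi'$ is a trivial fibration. The map $\pi$ is homotopic to $f\circ\mathrm{pr}\circ\pi'$, and it factors through the Kan fibrations
$$
Z\longrightarrow E'\times_BE\longrightarrow E\times T\times V .
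$$
By (Z2), the realizations of $\pi$ and $\pi'$ are trivial Serre fibrations. Hence (Z1) and (Z2) remain true after restriction to a subcomplex of $B$.

We shall construct the desired homeomorphism as a subset of $|Z|$ which projects homeomorphically to both sides. We first extend sections from closed subsets, which need not be subcomplexes.

**Lemma 3.2.** *Let $L\subset E$ be tame and let $A\subset|L|$ be closed. Every section of $\pi$ over $A$ with tame image extends to a section over $|L|$ with tame image. The same holds for $E'$ and $\pi'$.*

*Proof.* We use only (Z2), so it suffices to treat $\pi$.

For a simplex $x\colon\Delta^n\to E$, let $U=\Delta^n\times_EZ$. Then $|U|$ is contractible, and there is a Kan fibration $(\alpha,\beta)\colon U\to\Delta^n\times T'$ for some $T'$, where $\alpha$ is the projection. The inclusion $(\alpha,\mathrm{id})\colon U\to\Delta^n\times U$ is anodyne. Lifting $\mathrm{id}\times\beta$ against $(\alpha,\beta)$ yields a map
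$$
\rho\colon\Delta^n\times U\longrightarrow U,\qquad
\alpha\rho=\mathrm{pr}_1,\quad\rho\circ(\alpha,\mathrm{id})=\mathrm{id}.
$$

Suppose that the section has been extended over $A\cup|L^{(n-1)}|$, with values in a tame subcomplex of dimension at most $d$, where $d\geq 0$. Let $x$ be a non-degenerate $n$-simplex of $L$. On the compact set
$$
A_x=x^{-1}(A)\cup|\partial\Delta^n|
$$
we obtain a section of $\alpha$. By (1.1) its values lie in $|U^{(n+d)}|$.

This section extends to a map $s_x\colon|\Delta^n|\to|U^{(n+d)}|$. Indeed, its image lies in a finite subcomplex, which is an ANR, so it extends over a polyhedral neighborhood of $A_x$. It extends over the rest of the simplex because $|U^{(n+d)}|$ is $(n-1)$-connected.

The map $y\mapsto\rho(y,s_x(y))$ is then a section of $\alpha$ which agrees with the given one on $A_x$. Its values lie in a finite subcomplex of dimension at most $2n+d$. Since the simplices $x$ form a small set, we obtain an extension over $A\cup|L^{(n)}|$ with tame image. The induction ends at $n=\dim L$. ∎

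**Lemma 3.3.** *Let $B$ be finite. Given a tame subcomplex $S\subset Z$, a small set $\Lambda$ and an integer $m$, there is a map $h\colon|S|\times H^m\to|Z|$ with tame image such that*
$$
h(z,0)=z,\qquad\pi h(z,c)=\pi(z),
$$
*and $\pi'h$ is legible. The same holds with $\pi$ and $\pi'$ interchanged.*

*Proof.* Put $d=\dim S$. For the first assertion, take $q'$ from Lemma 2.3 and put
$$
h\big((z_0,v),c\big)=(z_0,v+q'(c)).
$$
The composite of $\pi'h$ with the projection to $|V|$ is legible, and hence so is $\pi'h$. By (1.1) the image of $h$ lies in a finite-dimensional skeleton. It is tame, because the source is the union of a small family of compact sets.

For the second assertion, take $Q$, $O$, $q$ and $F$ from Proposition 2.2. The inclusion $Z\times O\subset Z\times Q$ is anodyne. By (Z1), the projection $Z\times O\to Z$ extends to a simplicial map $\widetilde F\colon Z\times Q\to Z$ with
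$$
\pi'\widetilde F=\pi'\circ\mathrm{pr},\qquad
\pi\widetilde F=F\circ(\pi\times\mathrm{id}).
$$
Put $h(z,c)=\widetilde F(z,q(c))$. Its image lies in the tame complex $\widetilde F(S\times Q)$, and $\pi h$ is legible by Proposition 2.2. ∎

Call a subset $\Gamma\subset|Z|$ a *graph* if $\pi$ and $\pi'$ are both injective and proper on $\Gamma$. Here proper means that preimages of compact sets are compact. The targets are compactly generated Hausdorff spaces, so both restrictions are then closed embeddings. A graph is *complete over* $B'$ if its two images are exactly the parts of $|E|$ and $|E'|$ lying over $|B'|$.

**Lemma 3.4.** *Let $B$ be finite, let $\Gamma$ be a tame graph, and let $D\subset E$ be a tame subcomplex. There is a tame graph $\Gamma^+\supset\Gamma$ with $\pi(\Gamma^+)=\pi(\Gamma)\cup|D|$. The same holds for $E'$ and $\pi'$.*

*Proof.* Put $A=\pi(\Gamma)$, and choose a non-empty tame subcomplex $L$ containing $A$ and $D$. The inverse of $\pi|\Gamma$ is a section over the closed set $A$. By Lemma 3.2 it extends to a section $s$ over $|L|$, with values in a tame subcomplex $S$. Choose $c\colon|L|\to H^m$ by Lemma 2.1, and then $h$ by Lemma 3.3. The map
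$$
s^+(y)=h\big(s(y),c(y)\big)
$$
is a section of $\pi$ with tame image, and it agrees with $s$ on $A$.

If $\pi's^+(y)=\pi's^+(y')$, then $c(y)=c(y')$ by (L1). So either $y=y'$, or both points lie in $A$, where $\pi's^+$ is injective by hypothesis. Thus $\pi's^+$ is injective.

Let $C\subset|E'|$ be compact. Its preimage under $\pi's^+$ is closed and meets $A$ in a compact set. By (L2) and Lemma 2.1, the rest of the preimage lies in finitely many cells of $L$. Hence the preimage is compact, and $\pi's^+$ is proper.

We may therefore take $\Gamma^+=s^+(A\cup|D|)$. The argument for $\pi'$ is symmetric. ∎

**Lemma 3.5.** *Every graph $\Gamma'$ which is complete over $B'$ is contained in a graph which is complete over $B$.*

*Proof.* Suppose first that $B$ is finite, so that $E$ and $E'$ have size at most $\kappa$.

For a non-degenerate simplex $x$ of $E$, the part of $\Gamma'$ over its closed cell is compact and lies in a finite subcomplex $Z_x$. By (1.4), the non-degenerate simplices of $E$ form an increasing union of small sets $\Sigma_n$. We may arrange that $\dim x\le n$ and $\dim Z_x\le n$ for $x\in\Sigma_n$. Let $E(n)$ be the largest subcomplex whose non-degenerate simplices lie in $\Sigma_n$. These tame subcomplexes exhaust $E$, and each $\Gamma'\cap\pi^{-1}|E(n)|$ is tame. Choose subcomplexes $E'(n)$ of $E'$ in the same way.

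Let $\Gamma$ be a tame graph whose part over $|B'|$ lies in $\Gamma'$. Then
$$
\Gamma\cup\big(\Gamma'\cap\pi^{-1}|E(n)|\big)
$$
is again a tame graph. Properness is clear. For injectivity, two points with the same image under $\pi$ or $\pi'$ lie over the same point of $|B|$, so both belong to $\Gamma'$ or both belong to $\Gamma$.

By Lemma 3.4 we can enlarge this union to a tame graph whose image under $\pi$ contains $|E(n)|$. This last enlargement adds no point over $|B'|$. We can then do the same for $\pi'$ and $E'(n)$.

Starting from the empty graph and letting $n$ increase, we obtain an increasing sequence of graphs. Both projections are bijective on its union. A compact subset of $|E|$ lies in some $|E(n)|$, so its preimage in the union equals its preimage in one member of the sequence, and is compact. The same holds for $|E'|$. The union is therefore a complete graph.

For general $B$, we proceed by induction over the subcomplexes $B'\cup B^{(n)}$. Let $b$ be a non-degenerate $n$-simplex not in $B'$, and let $\bar b$ be the finite subcomplex which it generates. By the finite case, the complete graph over $\bar b^{(n-1)}$ extends to one over $\bar b$. This adds points only over the open cell of $b$, so the choices for different $b$ are compatible.

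The resulting subset of $|Z|$ is a complete graph over each finite subcomplex of $B$. Every compact set lies over such a subcomplex, so it is a complete graph over $B$. ∎

*Proof of Theorem 3.1.* The constant paths give a section $s_0$ of $\pi'$ with $\pi s_0=f\circ\mathrm{pr}$. By (Z1) we can lift the given vertical homotopy, and we obtain a continuous section $s$ of $\pi'$ with $\pi s=g$.

The part of the image of $s$ over $|B'|$ is a complete graph over $B'$. Extend it by Lemma 3.5. The result is the image of a section $s_1$ of $\pi'$ which agrees with $s$ over $|B'|$ and for which $\pi s_1$ is a homeomorphism. Since $\pi'$ is a trivial Serre fibration, $s$ and $s_1$ are homotopic through sections, relative to the part over $|B'|$. Composing this homotopy with $\pi$ completes the proof. ∎

## 4. The proofs of Theorems A and B

The number of cells of an infinite CW-complex is the least cardinality of a covering by compact sets. An infinite size is therefore a topological invariant of the realization.

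*Proof of Theorem A.* By Lemma 1.3, $\kappa$ is infinite. Assertion (2) follows from Theorem 3.1 with $B$ a point and $B'$ empty. Taking $Y=X$, we obtain a homeomorphism
$$
\theta_X\colon|X|\times\mathbb R^{(\kappa)}\longrightarrow|X|
\tag{4.1}
$$
homotopic to the projection.

Let $X_\kappa$ be the nerve of the groupoid with $\kappa$ objects and exactly one morphism from each object to each object. It is a contractible Kan complex of size $\kappa$. Applying (2) twice, we find for every contractible $Y$ of size at most $\kappa$ that
$$
|Y|\times\mathbb R^{(\kappa)}\cong|X_\kappa|\cong\mathbb R^{(\kappa)}.
\tag{4.2}
$$

Now triangulate $|X|$; the triangulation has $\kappa$ simplices. Let $Y_0$ be the link of a vertex, with an ordering of its vertices. The open star of that vertex is homeomorphic to the realization of
$$
(Y_0\times\mathbb L_{\ge0})/(Y_0\times\{0\}),
$$
which is contractible and has size at most $\kappa$. The open stars cover $|X|$, so (1) follows from (4.1) and (4.2).

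In (3), necessity is clear. Suppose that $X'$ has the homotopy type and the size of $X$. We regard the two mapping spaces as Kan complexes, whose $n$-simplices are respectively the homeomorphisms and the fibre homotopy equivalences
$$
g\colon|\Delta^n|\times|X'|\longrightarrow|\Delta^n|\times|X|
$$
over $|\Delta^n|$.

Let $n\ge0$, and let $g$ be a fibre homotopy equivalence which is a homeomorphism over $|\partial\Delta^n|$. Since $|\Delta^n|$ is contractible and $X$ is a Kan complex, $g$ is vertically homotopic to $\mathrm{id}\times f$ for some simplicial weak equivalence $f\colon X'\to X$. Apply Theorem 3.1 to $g\circ(\mathrm{id}\times\theta_{X'})$, with
$$
B=\Delta^n,\quad B'=\partial\Delta^n,\quad E=\Delta^n\times X,\quad Y=\Delta^n\times X' .
$$
Composing with $\mathrm{id}\times\theta_{X'}^{-1}$, we see that $g$ is vertically homotopic, relative to the boundary, to a homeomorphism. This proves (3). ∎

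*Proof of Theorem B.* The implication (1)$\Rightarrow$(2) holds because $B$ is connected.

Assume (2). If the fibres were points, $|p|$ would be bijective. Then $p$ and the diagonal $E\to E\times_BE$ would be surjective, and $p$ would be an isomorphism. Hence, by Lemma 1.3, the fibres over the vertices have a common infinite size $\kappa$, and every fibre of $|p|$ is covered by $\kappa$ compact sets.

Let $b$ be a non-degenerate simplex of $B$. If $x$ is a non-degenerate simplex of $E$ and $p(x)$ is $b$ or an iterated degeneracy of $b$, the open cell of $x$ maps onto the open cell of $b$. All these cells therefore meet the fibre over a fixed interior point of $b$. A compact set meets only finitely many open cells, so there are at most $\kappa$ such $x$. Every simplex over $b$, or over a degeneracy of $b$, is one of these $x$ or a degeneracy of one. This proves (3).

Assume (3). The minimal subfibration $M\subset E$ is a fibrewise deformation retract, and $|M|\to|B|$ is a fibre bundle [5], [6]. Theorem 3.1, with $Y=M$, gives a homeomorphism $|M|\times\mathbb R^{(\kappa)}\to|E|$ over $|B|$. This proves (1) and the final assertion. ∎

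By Lemma 1.3, a fibration as in the Corollary is $\aleph_0$-uniform, so the Corollary follows as well.

## 5. The geometric bar construction

We first record the consequence for universal bundles. A simplicial principal bundle is called *universal* if its total space is weakly contractible.

**Corollary 5.1.** *Let $K$ be a simplicial group. Any two universal principal $K$-bundles over Kan complexes of the same infinite size have realizations which are homeomorphic as principal $|K|$-bundles.*

*Proof.* Let the bundles be $P'\to X'$ and $P\to X$. Since $P$ is a contractible Kan complex and $K$ acts freely on $P'$, there is an equivariant map $P'\to P$. It covers a map $f\colon X'\to X$, which is a weak equivalence by the exact homotopy sequences. By Theorem A, $|f|$ is homotopic to a homeomorphism $\varphi$.

The realizations are principal bundles [5], [16] over CW-complexes. Homotopy invariance therefore gives $|P'|\cong|f|^*|P|\cong\varphi^*|P|$. ∎

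The argument of Proposition 2.2 applies to topological groups as well. Let $BG$ denote the lean realization of the nerve $NG$, as in [1] and [13].

**Theorem 5.2.** *Let $G$ be a non-trivial topological group whose underlying space is a countable CW-complex, for example a second countable Lie group. Then $BG$ is an $\mathbb R^\infty$-manifold. It is homeomorphic to the realization of every countable Kan complex, other than a point, of the same homotopy type. In particular, $BG\cong|\overline WK|$ for every non-trivial countable simplicial group $K$ with $|\overline WK|\simeq BG$.*

We use two published results.

* (Sakai [11]) Let $\mathcal X$ be the direct limit of an increasing sequence of finite-dimensional compact metric spaces. Suppose that, for every finite-dimensional compact metric space $P$ and closed subset $A$, every embedding $A\to\mathcal X$ extends to an embedding of a neighborhood of $A$ in $P$. Then $\mathcal X$ is an $\mathbb R^\infty$-manifold.
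* (Heisey [7]) Homotopy equivalent connected paracompact $\mathbb R^\infty$-manifolds are homeomorphic.

*Proof.* We may suppose that the identity $e$ is a $0$-cell. The $n$-th stage $B_nG$ of the bar filtration is then obtained from $B_{n-1}G$ by attaching $G^n\times|\Delta^n|$ along a subcomplex. Hence $BG$ is a countable cell complex, although its cells need not be attached in order of dimension.

Every compact subset of a cell complex lies in a finite subcomplex [8, Chapter 10]. Finite cell complexes are finite-dimensional compact ANRs, by the Borsuk–Whitehead adjunction theorem. Thus $BG$ is a direct limit of the required kind.

Given $A\subset P$ and an embedding $A\to BG$, we can therefore extend the embedding to a map $f\colon P'\to B_dG$, for some $d$ and some compact neighborhood $P'$ of $A$. Choose an embedding $\iota\colon P'\to[0,1]^{m-1}$ and a function $u\colon P'\to[0,1]$ with zero set $A$. The map $c=(u\iota,u)$ has zero set $A$ and is injective outside $A$.

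Take $Q$, $O$ and $q$ as in the proof of Proposition 2.2, with $k=1$ and a single label, so that $H=[0,1]$. Choose $a\ne e$ in $G$. Let $\gamma$ assign $a$ to the second vertex of each $P_j$, and $e$ to all other vertices of $Q$. Writing $NG_n=G^{n+1}/G$, for the diagonal right action, put
$$
F\big([g_0,\dots,g_n],(y_0,\dots,y_n)\big)=[\gamma(y_0)g_0,\dots,\gamma(y_n)g_n].
$$
This is a map of simplicial spaces $NG\times Q\to NG$. It is the projection on $NG\times O$. At the unique vertex of $NG$, it sends the edge of each $P_j$ to the non-degenerate edge $[e,a]$.

The proof of (L1) in Proposition 2.2 uses only these two properties and the underlying sets, so it applies here. Hence
$$
y\longmapsto F\big(f(y),q(c(y))\big)
$$
is injective on $P'$ and agrees with $f$ on $A$. Since $P'$ is compact, it is an embedding. Sakai's theorem gives the first assertion. The others follow from Theorem A(1) and Heisey's theorem. ∎

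*Remark 1.* The space $\mathbb{CP}^\infty$ and the infinite Grassmannians are $\mathbb R^\infty$-manifolds by their usual charts. Hence $BU(n)$, defined by the bar construction, is homeomorphic to the Grassmannian of $n$-planes in $\mathbb C^\infty$. Likewise, every countable Kan complex of type $K(\mathbb Z,2)$ has realization homeomorphic to $\mathbb{CP}^\infty$.

*Remark 2.* The non-contractibility hypothesis in the Corollary of the Introduction cannot simply be dropped. Map the groupoid with three uniquely isomorphic objects onto the one with two. The induced map of nerves is a trivial Kan fibration, and its fibres over the two vertices realize to a point and to $S^\infty$.

*Remark 3.* Unlike the homeomorphism of [1], those of Theorem A cannot in general be chosen naturally. Let $X=W(\mathbb Z/2)$, and let $\mathbb Z/2$ act on $X\times X$ freely on the first factor and trivially on the second. The projection onto the second factor is an equivariant map and a homotopy equivalence of countable Kan complexes. There is no equivariant homeomorphism of the realizations, since one action is free and the other trivial. What holds in general is Theorem A(3): a homotopy equivalence determines a homeomorphism up to a contractible space of choices.
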